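# Duals of coupled Wright–Fisher diffusions: a sharp existence criterion, entrance from infinity, and the transition density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favero, Hult and Koski constructed a jump process dual to the multi-locus Wright–Fisher diffusion with pairwise selection. We determine exactly which selection mechanisms admit such a dual. For irreducible mutation and bounded measurable selection, a dual exists if and only if the selection coefficients agree almost everywhere with almost everywhere continuous functions. We then show that the dual can be started from infinity in every interior direction. This gives a series for the transition density, whose proof had been left open even for pairwise selection. Reversibility is not assumed.

## 1. Introduction

### The model

Let $I=I_1\sqcup\dots\sqcup I_L$, where $I_l$ is the finite set of alleles at locus $l$ and $|I_l|\ge2$. Write $l(i)$ for the locus of $i$. Put
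$$S=\Big\{x\in[0,1]^I:\ \sum_{i\in I_l}x_i=1\text{ for all }l\Big\},\qquad S^\circ=\{x\in S:\ x_i>0\text{ for all }i\}.$$
"Almost everywhere" refers to Lebesgue measure $dx$ on $S$. We consider the diffusion $X$ with generator
$$\mathcal L=\frac12\sum_l\sum_{i,j\in I_l}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i b_i(x)\partial_i,\qquad b_i(x)=\sum_j(x_ju_{ji}-x_iu_{ij})+x_i\sigma_i(x).$$

The mutation rates $u_{ij}\ge0$ vanish unless $i\ne j$ belong to the same locus. We call mutation *irreducible* if it is irreducible on each $I_l$. The selection function $\sigma:S\to\mathbb R^I$ is bounded and Borel, and satisfies $\sum_{i\in I_l}x_i\sigma_i(x)=0$ for every $l$.

The martingale problem for $\mathcal L$ is well posed. This is classical for $\sigma=0$ [7]. The general case follows from Girsanov's theorem [17, §6.4], because the selection drift is the diffusion matrix applied to $\sigma$. We write $P_t$ for the transition function.

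The *coupled Wright–Fisher diffusion* of [1] is the case
$$\sigma_i=s_i-\sum_{j\in I_{l(i)}}x_js_j,\qquad s(x)=h+Jx,\tag{1}$$
where $h\ge0$, and $J\ge0$ is symmetric with zero diagonal blocks.

By a *dual* we mean a non-explosive Markov jump process $N$ on $\mathcal N=\mathbb Z_+^I$ such that, for some $k:\mathcal N\to(0,\infty)$ and $F(x,n)=x^n/k(n)$,
$$\mathbb E_xF(X_t,n)=\mathbb E_nF(x,N_t)\qquad(x\in S,\ n\in\mathcal N,\ t\ge0).\tag{2}$$

### Previous results

**Duality.** The main theorem of Favero, Hult and Koski [10] constructs a dual for (1), assuming that there is a stationary law carried by $S^\circ$. Earlier duals of this form appear in [2, 6, 11].

More general drifts have been treated with dual objects of other kinds. Bernstein duality covers polynomial drift at one locus, for two types (Cordero, Hummel and Schertzer [5]) and for finitely many types (Hummel [12]). Koskela, Łatuszyński and Spanò [14] use Bernoulli factories to treat Lipschitz drift for two types. Koskela and Tough [15] use a related voting duality for the two-type spatial equation with measurable drift.

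**Transition densities.** Barbour, Ethier and Griffiths [2] started a dual from infinity and expanded the transition function of the reversible one-locus model. Sant, Jenkins and Ruggiero [16] give a more tractable version for one locus with genic selection and parent-independent mutation. Related expansions are derived in [6] for genic selection and in [11] for neutral recombination.

For the coupled diffusion, [10] outlines an expansion and leaves its proof to future work. Boetti and Ruggiero [3] leave it open again in the reversible case.

### What is new

1. Theorem 1 replaces the pairwise form (1) by a necessary and sufficient condition on $\sigma$. The condition allows epistasis of every order, every continuous frequency dependence, and threshold selection.
2. Theorem 2 constructs the dual started from infinity in this generality, with parent-dependent mutation.
3. Theorem 3 extends (2) to infinite samples, which gives the transition density.

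Theorems 2 and 3 apply in particular to the dual of [10].

## 2. The dual and the main results

For $n\in\mathcal N$ put
$$|n|=\sum_in_i,\qquad |n|_l=\sum_{i\in I_l}n_i,\qquad n_*=\min_l|n|_l,\qquad \hat n_i=n_i/|n|_{l(i)}.$$
At a locus with $|n|_l=0$, choose the coordinates of $\hat n\in S$ arbitrarily. The norm $\|\cdot\|$ is Euclidean, and $c,C$ are positive constants that may change from line to line.

Differentiation gives
$$\mathcal Lx^n=\sum_i\binom{n_i}2x^{n-e_i}+\sum_{i,j}n_iu_{ji}x^{n-e_i+e_j}-\Big(\sum_l\binom{|n|_l}2+\sum_{i,j}n_iu_{ij}\Big)x^n+(n\cdot\sigma(x))\,x^n.\tag{3}$$
We need to expand $n\cdot\sigma$, up to a constant, in monomials with nonnegative coefficients. The following lemma combines Pólya's positivity theorem with the idea behind Bernoulli factories [13, 14].

**Lemma 1.** Every lower semicontinuous $G:S\to(0,\infty)$ can be written as $G(x)=\sum_{v\in\mathcal N\setminus\{0\}}g_vx^v$ with $g_v\ge0$. If $G$ is a polynomial, the sum can be taken finite.

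*Proof.* Let $Z$ consist of independent multinomial samples of size $R$ from $x$, one at each locus. With falling factorials,
$$x^w=\mathbb E\Big[\prod_i(Z_i)_{w_i}\Big/\prod_l(R)_{|w|_l}\Big],$$
and the bracket equals $(Z/R)^w+O(1/R)$ uniformly. So a strictly positive polynomial equals $\mathbb E\,\tilde G(Z)$ with $\tilde G>0$ when $R$ is large. This is the required finite expansion.

In general, let $2\gamma=\min G$ and take continuous $f_j\uparrow G$ with $f_j\ge2\gamma$. Choose polynomials $T_j$ with $f_j-2^{1-j}\gamma<T_j<f_j-2^{-j}\gamma$ for $j\ge1$, and put $T_0=0$. Then $G=\sum_j(T_j-T_{j-1})$ is a sum of strictly positive polynomials. ∎

Call $\sigma$ *regular* if it agrees almost everywhere with a function that is continuous at almost every point. Fix $B>\sup\|\sigma\|$. For $n\ne0$ put
$$D_n(x)=\sum_i\big(n_i-|n|_{l(i)}x_i\big)^2,\qquad \Phi_n(x)=B|n|^{1/2}+B|n|^{-1/2}D_n(x).$$
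The cancellation on which our construction rests is
$$|n\cdot\sigma(x)|=\Big|\sum_i\big(n_i-|n|_{l(i)}x_i\big)\sigma_i(x)\Big|\le B\sqrt{D_n(x)}\le\tfrac12\Phi_n(x).\tag{4}$$

We use decompositions
$$n\cdot\sigma=H_n+G_n,\qquad H_n(x)=\sum_{v\ne0}\beta_v(n)x^v-\kappa(n),\qquad G_n(x)=\sum_{v\ne0}g_v(n)x^v,\tag{5}$$
with $\beta_v,g_v\ge0$. All coefficients vanish for $n=0$. There are two schemes.

**Scheme P (polynomial $\sigma$).** Take any finite expansions $\sigma_i=\sum_{v\neq0}\beta_{i,v}x^v-\kappa_i$ on $S$ with $\beta_{i,v}\ge0$. They exist by Lemma 1. Set $\beta_v(n)=\sum_in_i\beta_{i,v}$, $\kappa(n)=\sum_in_i\kappa_i$ and $G_n=0$.

For (1), with $i\in I_l$, $j\in I_{l'}$ and $l<l'$, one can take
$$\beta_{e_i}(n)=|n|_l\sum_{i'\in I_l\setminus\{i\}}h_{i'}+(Jn)_i,\qquad \beta_{e_i+e_j}(n)=(|n|_l+|n|_{l'})\sum_{(i',j')\in (I_l\times I_{l'})\setminus\{(i,j)\}}J_{i'j'}.$$
These give the rates of [10]. The last sum is printed there over $i'\ne i$ and $j'\ne j$. It must be read as above, which is what the derivation in [10] yields.

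**Scheme G (regular $\sigma$).** Set $H_n=-\Phi_n$. Since $\sum_{i\in I_l}x_i^2=1-2\sum_{\{i,j\}\subset I_l}x_ix_j$, this has the form (5), with nonzero branching coefficients
$$\beta_{e_i}(n)=2B|n|^{-1/2}|n|_l\,n_i,\qquad \beta_{e_i+e_j}(n)=2B|n|^{-1/2}|n|_l^2\qquad(i\ne j\text{ in }I_l).$$
Take an almost everywhere continuous version of $\Phi_n+n\cdot\sigma$ and truncate it to $[\Phi_n/2,\,3\Phi_n/2]$. Let $G_n$ be its lower semicontinuous envelope, and expand $G_n$ by Lemma 1. By (4), the identity (5) holds almost everywhere. If $\sigma$ is continuous we take $G_n=\Phi_n+n\cdot\sigma$, and (5) holds everywhere.

In both schemes $\beta_v\equiv0$ outside a finite set of $v$, and
$$\beta_v(n)\le C|n|^{3/2},\qquad |H_n|\le\Phi_n,\qquad 0\le G_n\le\tfrac32\Phi_n.\tag{6}$$
No decay rate of $g_v(n)$ in $v$ is assumed.

Define a matrix $a$ on $\mathcal N$ whose nonzero entries are among
$$a(n,n-e_i)=\binom{n_i}2,\qquad a(n,n-e_i+e_j)=n_iu_{ji}\ \ (i\neq j),\qquad a(n,n+v)=\beta_v(n)+g_v(n),$$
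$$a(n,n)=-\sum_l\binom{|n|_l}2-\sum_{i,j}n_iu_{ij}-\kappa(n).$$
By (3),
$$\mathcal Lx^n=\sum_ma(n,m)x^m\tag{7}$$
wherever (5) holds. Let $A_R$ be the restriction of $a$ to $\{|m|\le R\}$, and let $W^R_t=e^{tA_R}$, extended by zero. The off-diagonal entries of $a$ are nonnegative, so $W^R_t$ is nonnegative and increases with $R$. Call its limit $W_t$.

Lemma 2 below shows that the stationarity hypothesis of [10] is equivalent to irreducibility of mutation. In that case there is a unique stationary law $\pi(dx)=\rho(x)dx$, with $\rho$ continuous and positive on $S^\circ$. Also, $P_t(x,dy)=p_t(x,y)dy$ with $p_t$ continuous on $S\times S^\circ$.

**Theorem 1 (existence of a dual).**

(a) Suppose mutation is irreducible. Then a dual exists if and only if $\sigma$ is regular. In that case, for either applicable scheme, put
$$k(n)=\int x^n\,\pi(dx),\qquad q(n,m)=a(n,m)\frac{k(m)}{k(n)}.$$
Then $q$ is the rate matrix of a non-explosive process $N$ satisfying (2).

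(b) The identity
$$\mathbb E_xX_t^n=\sum_mW_t(n,m)\,x^m\qquad(x\in S,\ n\in\mathcal N,\ t\ge0)\tag{8}$$
holds for regular $\sigma$ and irreducible mutation. It also holds for continuous $\sigma$ and arbitrary mutation rates.

For example, take one locus, two alleles, and $\sigma=(x_2,-x_1)\,\mathbf 1_A(x_1)$. There is a dual if $A=[\frac12,1]$. There is none if $A$ is closed, nowhere dense and of positive measure.

In the next two theorems mutation is irreducible, $\sigma$ is regular, and $Q_t$ is the transition function of the process in Theorem 1(a). For $y\in S^\circ$, write $n\to y$ if
$$\hat n\to y\quad\text{and}\quad n_*/\log(2+|n|)\to\infty.$$
The sample sizes at different loci need not be comparable.

**Theorem 2 (entrance from infinity).** For every $t>0$ and $y\in S^\circ$, the limit
$$d_t(y,\cdot)=\lim_{n\to y}Q_t(n,\cdot)$$
exists in total variation. It is a probability measure on $\mathcal N$, it is continuous in $y$ in total variation, and $d_{t+s}(y,\cdot)=d_t(y,\cdot)Q_s$. The process $(N_t)_{t>0}$ with this entrance law satisfies $tN_t/2\to y$ in probability as $t\downarrow0$.

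**Theorem 3 (transition density).** For all $t>0$, $x\in S$ and $y\in S^\circ$,
$$p_t(x,y)=\rho(y)\sum_{m\in\mathcal N}d_t(y,m)\,\frac{x^m}{k(m)}.\tag{9}$$
The series converges uniformly on $S\times K$ for every compact $K\subset S^\circ$. In Scheme P, for each $\lambda>1$ there is $C_\lambda$ such that, for all $t,x,y$ and $R\ge0$,
$$\sum_{|m|\ge R}d_t(y,m)\frac{x^m}{k(m)}\le\lambda^{-R}e^{C_\lambda(1+1/t)}.\tag{10}$$
In particular, $p_t(x,y)\le e^{C(1+1/t)}\rho(y)$ for polynomial selection.

If $X$ is reversible, symmetry turns (9) into $P_t(x,dy)=\sum_md_t(x,m)F(y,m)\pi(dy)$ for $x\in S^\circ$, which is the form obtained in [2]. We do not construct entrance laws in boundary directions, as [2, 16] do in their one-locus settings. They are not needed for (9), since $P_t(x,S^\circ)=1$.

## 3. Preliminaries on the diffusion

We use two results of Bogachev, Krylov and Röckner [4, §§2–3]. Let $\mathcal L$ be a diffusion operator on a connected open set $\Omega$, with smooth positive definite diffusion matrix and locally bounded Borel drift.

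* **(R1)** If a nonzero finite measure $\mu\ge0$ on $\Omega$ satisfies $\int\mathcal L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(\Omega)$, then it has a continuous, strictly positive density.
* **(R2)** If a locally finite measure $\mu\ge0$ on $(0,\infty)\times\Omega$ satisfies $\int(\partial_t+\mathcal L)\varphi\,d\mu=0$ for all test functions $\varphi$, then it has a continuous density.

**Lemma 2.**

(a) For $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous in total variation.

(b) There is a stationary law with $\pi(S^\circ)=1$ if and only if mutation is irreducible. In that case $\pi$ is the only stationary law, it has a continuous positive density $\rho$ on $S^\circ$, and $P_t(x,\cdot)\ll\pi$ for all $x\in S$ and $t>0$.

(c) In that case, $P_t$ has a density $p_t$ that is continuous on $S\times S^\circ$. For all $x\in S$ and $y\in S^\circ$,
$$\int P_s(x,dz)\,p_t(z,y)=p_{s+t}(x,y),\qquad\int\pi(dz)\,p_t(z,y)=\rho(y).\tag{11}$$

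*Proof.* (a) Let $P_t^0$ correspond to $\sigma=0$. A sample of size $R$ per locus from the neutral $X_t$ is generated as follows. Run independent Kingman coalescents for time $t$, give the ancestors independent types drawn from $x$, and run mutation along the branches. The mean number of ancestors is bounded uniformly in $R$. Coupling their types and letting $R\to\infty$ gives $\|P^0_t(x,\cdot)-P^0_t(x',\cdot)\|_{TV}\le C_t\|x-x'\|$.

The Girsanov density on $[0,\delta]$ has second moment at most $e^{B^2\delta}$. Hence $P_t=P_\delta P_{t-\delta}$ is within $(e^{B^2\delta}-1)^{1/2}$ of $P^0_\delta P_{t-\delta}$ in total variation, uniformly in $x$. Let $\delta\downarrow0$.

(b) Stationary laws exist by (a) and compactness. Let $\pi$ be one. As $R\to\infty$, $\mathcal L[(1-x_i)^R/R]$ converges boundedly to $-b_i\mathbf 1_{\{x_i=0\}}$. Therefore
$$\int\mathbf 1_{\{x_i=0\}}\sum_jx_ju_{ji}\;\pi(dx)=0\qquad(i\in I).$$
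If mutation is irreducible, then at each boundary point one of these integrands is positive. So $\pi(S^\circ)=1$.

Now suppose only that $\pi(S^\circ)=1$. By (R1), $\pi$ has a continuous positive density. If $\pi(A)=0$, the continuous function $P_t(\cdot,A)$ has $\pi$-integral zero, so it vanishes identically. Thus $P_t(x,\cdot)\ll\pi$ for every $x$.

If mutation were reducible, some nonempty proper subset $I'\subset I_l$ would receive no mutations from its complement. Then $\mathcal L\sum_{I'}x_i\le C\sum_{I'}x_i$, and by Gronwall's inequality the face $\{\sum_{I'}x_i=0\}$ would be absorbing. This contradicts $P_t(x,\cdot)\ll\pi$.

Finally, all stationary laws are equivalent to $dx$, whereas distinct ergodic ones are mutually singular. This gives uniqueness.

(c) Let $\xi$ be any initial law. By (R2) and weak continuity in $t$, each $\xi P_t$ with $t>0$ has a continuous density on $S^\circ$. Call it $p_t(x,\cdot)$ when $\xi=\delta_x$.

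For compact $K\subset S^\circ$, the function $p_t$ is bounded on $S\times K$. Otherwise we could choose $x_j$ with $\sup_Kp_t(x_j,\cdot)\ge4^j$, and the continuous density for $\xi=\sum_{j\ge1}2^{-j}\delta_{x_j}$ would be unbounded on $K$.

By dominated convergence, both sides of each identity in (11) are continuous in $y$. They are densities of the same measure, so they agree. The first identity, together with (a), gives joint continuity. ∎

We shall also use Pinsker's inequality, in the form
$$z^m\le\hat m^m\exp\Big(-\frac12\sum_i|m|_{l(i)}(\hat m_i-z_i)^2\Big)\qquad(z\in S,\ m\neq0).\tag{12}$$
The sum in the exponent is at least $D_m(z)/|m|$, and it is at least $m_*\|\hat m-z\|^2$.

## 4. Proof of Theorem 1

### 4.1 The moment identity (8)

Fix $x,n,t$ and $R>|n|$, and put $\mu_s(m)=\mathbb E_xX_s^m$. The martingale problem and (7) give
$$\mu_s'(m)=\sum_{m'}a(m,m')\mu_s(m')\quad\text{for almost every }s.$$
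When (7) holds only almost everywhere, this uses Lemma 2(b).

For a bounded nondecreasing $\psi:\mathbb Z_+\to[0,\infty)$ and a function $f(m,z)$, define
$$\Lambda_\psi(m,z)=\sum_{m'\ne m}a(m,m')z^{m'}\big(\psi(|m'|)-\psi(|m|)\big),$$
$$\mathcal M_R[f]=\int_0^t\sum_mW_s^R(n,m)\,\mathbb E_xf(m,X_{t-s})\,ds,$$
$$\Delta_R=\int_0^t\sum_mW^R_s(n,m)\sum_{|m'|>R}a(m,m')\mu_{t-s}(m')\,ds\ \ge0.$$
For $f\ge0$, define $\mathcal M_\infty[f]$ in the same way with $W$ in place of $W^R$.

The finite sum $\sum_mW^R_s(n,m)\psi(|m|)\mu_{t-s}(m)$ is absolutely continuous in $s$, with derivative
$$\sum_mW^R_s(n,m)\Big[\mathbb E_x\Lambda_\psi(m,X_{t-s})-\sum_{|m'|>R}a(m,m')\psi(|m'|)\mu_{t-s}(m')\Big].$$
Integrating over $[0,t]$, first with $\psi=1$ and then with general $\psi$, gives
$$\sum_mW^R_t(n,m)x^m=\mu_t(n)-\Delta_R,\qquad 0\le\psi(R)\Delta_R\le\psi(|n|)+\mathcal M_R[\Lambda_\psi].\tag{13}$$
It remains to prove that $\Delta_R\to0$.

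*Step 1: a concentration bound.* Since $x$ and $t$ were arbitrary, (13) shows that
$$\sum_mW_s(n,m)z^m\le1\qquad(s\ge0,\ z\in S).\tag{14}$$
Taking $z=\hat m$ gives $W_s(n,m)\le1/\hat m^m$. By (12), for every $z\in S$ and $m\neq0$,
$$W_s(n,m)z^m\le\exp\big(-D_m(z)/(2|m|)\big).\tag{15}$$

*Step 2: the jumps coming from $G$ have finite total weight.* Take $\psi(r)=\sum_{j=1}^rj^{-9/8}$. We have
$$\sum_i\binom{m_i}2z^{m-e_i}\ge z^m\Big(\frac{|m|^2}{2|I|}-\frac{|m|}2\Big).\tag{16}$$
Mutation contributes nothing to $\Lambda_\psi$. The $\beta$-terms contribute at most $C|m|^{3/8}z^m$, and the $g$-terms at most $\psi(\infty)z^mG_m(z)$. Hence, by (6),
$$\Lambda_\psi(m,z)+z^mG_m(z)\le z^m\big(C-c|m|^{7/8}+C\Phi_m(z)\big).$$
If $D_m(z)\le|m|^{5/4}$, then $\Phi_m(z)\le2B|m|^{3/4}$, and the right side is at most $Cz^m$. Otherwise we use $\Phi_m\le C|m|^{3/2}$ and (15). Together with (14), this gives
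$$\sum_mW_s^R(n,m)\big(\Lambda_\psi(m,z)+z^mG_m(z)\big)\le C+C\sum_{m\in\mathcal N}|m|^{3/2}e^{-|m|^{1/4}/2}<\infty,$$
uniformly in $s$, $z$ and $R$. By (13), $\mathcal M_R[\Lambda_\psi]\ge-\psi(\infty)$. Monotone convergence therefore yields
$$\mathcal M_\infty[z^mG_m(z)]<\infty.\tag{17}$$

*Step 3: no mass is lost.* Take $\psi(r)=\min(r/R,1)$. For $|m|\le R$, by (6) and (16), the coalescence terms and the $\beta$-terms together contribute at most $Cz^m/R$ to $\Lambda_\psi$. So (13) and (14) give
$$\Delta_R\le\frac{|n|+Ct}R+\mathcal M_\infty\Big[z^m\sum_vg_v(m)z^v\min(|v|/R,1)\Big].$$
This tends to zero by (17) and dominated convergence. Part (b) is proved.

### 4.2 Sufficiency in (a)

Integrating (7) against $\pi$ gives $\sum_mq(n,m)=0$. So $q$ is a conservative rate matrix with finite diagonal. Its restriction to $\{|m|\le R\}$ is the conjugate of $A_R$ by $k$. Hence its minimal transition function is
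$$Q_t(n,m)=W_t(n,m)\,k(m)/k(n).\tag{18}$$
Integrating (8) against $\pi$ gives $\sum_mQ_t(n,m)=1$, so there is no explosion. Dividing (8) by $k(n)$ gives (2).

### 4.3 Necessity in (a)

Suppose (2) holds for some positive $k$ and some jump process with rates $q$. Fix $i$, let $\alpha=-q(e_i,e_i)$, and put
$$\gamma(x)=k(e_i)\sum_{m\ne e_i}q(e_i,m)F(x,m)\in[0,\infty].$$
This function is lower semicontinuous. Decomposing at the first jump from $e_i$ and applying (2) gives
$$P_tx_i=e^{-\alpha t}x_i+\int_0^te^{-\alpha(t-s)}P_s\gamma\,ds.$$
Integration against $\pi$ shows that $\gamma\in L^1(\pi)$. The martingale problem gives the same formula with $b_i+\alpha x_i$ in place of $\gamma$.

Subtract the two formulas, divide by $t$, and let $t\downarrow0$. Since $P_t$ is a strongly continuous contraction semigroup on $L^1(\pi)$, we get $\gamma=b_i+\alpha x_i$ almost everywhere. Thus each $b_i$ agrees almost everywhere with a lower semicontinuous function $\tilde b_i$ that is bounded below.

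The sum $\sum_{j\in I_l}\tilde b_j$ is lower semicontinuous and vanishes almost everywhere, so it is $\le0$ everywhere. At each point $x$ where it vanishes, and for $i\in I_l$,
$$\limsup_{z\to x}\tilde b_i(z)\le-\sum_{j\in I_l\setminus\{i\}}\liminf_{z\to x}\tilde b_j(z)\le-\sum_{j\in I_l\setminus\{i\}}\tilde b_j(x)=\tilde b_i(x).$$
So $\tilde b_i$ is continuous at almost every point. Subtracting the mutation drift and dividing by $x_i$ on $S^\circ$ shows that $\sigma$ is regular. ∎

## 5. Proof of Theorem 2

The rates $q$ involve the unknown function $k$. We compare $N$, over a short initial time, with a chain whose rates are explicit, and we then couple two copies of that chain. Large-sample asymptotics of $k$ and a related change of measure appear in work of Favero and Hult [8, 9]. The use of coupling to construct entrance laws for these duals goes back to [2].

Fix $y\in S^\circ$. Constants may now depend on $y$. Call a nonnegative quantity depending on $(n,t)$ *negligible* if its $\limsup$ as $n\to y$ tends to $0$ as $t\downarrow0$.

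### 5.1 An explicit chain

When all $n_i\ge1$, put
$$k_0(n)=\frac{\prod_i\Gamma(n_i)}{\prod_l\Gamma(|n|_l)},\qquad \nu_n(dx)=\frac{x^n}{k_0(n)}\frac{dx}{\prod_ix_i}.$$
Then $\nu_n$ is a product of Dirichlet laws. Under it, $x_i$ has mean $\hat n_i$ and variance $\hat n_i(1-\hat n_i)/(|n|_{l(i)}+1)$. Hence $\nu_n(D_n)\le|n|$, and (6) gives
$$\nu_n(|H_n|)\le2B|n|^{1/2}.\tag{19}$$

Multinomial probabilities are at most one, so $\hat n^n/k_0(n)\le|n|^{|I|}$. By (12),
$$x^n/k_0(n)\le|n|^{|I|}e^{-n_*\|\hat n-x\|^2/2}.$$
As $n\to y$, this tends to zero uniformly outside each neighbourhood of $y$, and $\nu_n$ converges weakly to $\delta_y$. So for every $f\in L^1(dx)$ that is continuous at $y$,
$$\frac1{k_0(n)}\int x^nf(x)\,dx\longrightarrow f(y)\prod_iy_i.\tag{20}$$
In particular, $\omega(n):=k(n)/k_0(n)$ has a finite positive limit as $n\to y$.

Let $\eta=\frac12\min_iy_i$ and
$$U=\{m\in\mathcal N:\ m_i\ge2\text{ and }\hat m_i\ge\eta\text{ for all }i\}.$$
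Let $\bar N$ start at $n\in U$ and be stopped at its exit time $\tau$ from $U$. Its rates are obtained from $a$ by deleting the $g_v$ and conjugating by $k_0$:
$$\bar q(m,m-e_i)=\frac{m_i(|m|_{l(i)}-1)}2,\qquad \bar q(m,m-e_i+e_j)=\frac{u_{ji}m_im_j}{m_i-1},\qquad \bar q(m,m+v)=\beta_v(m)\,\nu_m(x^v).\tag{21}$$
We call these jumps deaths, mutations and branchings. At locus $l$, deaths occur at total rate $\binom{|m|_l}2$ and remove a uniformly chosen lineage. Mutations there occur at rate $O(|m|_l)$. Branchings have bounded size and total rate $O(|m|^{3/2})$.

Write $\bar{\mathcal A}$ for the generator of $\bar N$, and put $\langle f\rangle_t=\mathbb E_n[f(\bar N_t);\,t<\tau]$.

**Lemma 3.** For $0<t\le1$ and $n\in U$,
$$\langle|m|^3\rangle_t\le Ct^{-3},\qquad\langle|m|_l^{-2}\rangle_t\le2(t+1/n_*)^2.\tag{22}$$
Moreover, $\limsup_{n\to y}\mathbb P_n(\tau\le t)\le C\sqrt t$, and $\mathbb P_n(\|t\bar N_t/2-y\|>\delta)$ is negligible for every $\delta>0$.

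*Proof.* For each integer $p\ge1$ we have $\bar{\mathcal A}|m|^p\le C_p-c_p|m|^{p+1}$ on $U$. So $\bar N$ does not explode, and all its moments are bounded on bounded time intervals. Dynkin's formula then gives $\frac d{dt}\langle f\rangle_t\le\langle\bar{\mathcal A}f\rangle_t$ for nonnegative $f$ of polynomial growth.

*Sizes.* By Jensen's inequality, $w(t)=\langle|m|^3\rangle_t$ satisfies $w'\le C-cw^{4/3}$. This gives the first bound in (22).

Next, $\bar{\mathcal A}|m|_l\le-|m|_l^2/2+C|m|^{3/2}$. So $w(t)=\langle|m|_l\rangle_t$ satisfies $w'\le-w^2/2+Ct^{-3/2}$. For large $C'$, the function $2/t+C't^{-1/2}$ is a supersolution. Hence
$$\langle|m|_l\rangle_t\le2/t+Ct^{-1/2}.\tag{23}$$

Only deaths decrease $|m|_l$. Therefore
$$\bar{\mathcal A}\frac1{|m|_l}\le\frac12,\qquad\bar{\mathcal A}\frac1{|m|_l(|m|_l+1)}\le\frac1{|m|_l}.$$
The first inequality gives
$$\langle|m|_l^{-1}\rangle_t\le1/n_*+t/2,\tag{24}$$
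and the second then gives the remaining bound in (22).

*Directions.* Let $f(x)=\|x-y\|^2$ and $\phi(m)=\nu_m(f)+\sum_l|m|_l^{-1}$. Here
$$\nu_m(f)=\|\hat m-y\|^2+\sum_i\frac{\hat m_i(1-\hat m_i)}{|m|_{l(i)}+1}.$$
A death at locus $l$ changes $\hat m$ by a mean-zero vector of size $O(|m|_l^{-1})$. So it changes $\nu_m(f)$ by $O(|m|_l^{-2})$ on average. A mutation at locus $l$ changes $\nu_m(f)$ by $O(|m|_l^{-1})$. Both kinds of jump thus contribute $O(1)$ to the drift of $\nu_m(f)$.

Since $\nu_m(x^v)\nu_{m+v}(f)=\nu_m(x^vf)$, branchings contribute exactly $\operatorname{Cov}_{\nu_m}(f,H_m)$. By (19), this is $O(|m|^{1/2})$. So $\bar{\mathcal A}\phi\le C|m|^{1/2}$, and (22) gives
$$\mathbb E_n\phi(\bar N_t)\le\phi(n)+C\sqrt t.\tag{25}$$
Now $\phi(n)\to0$ as $n\to y$, while $\phi\ge\eta^2/2$ at every exit point from $U$. This proves the bound on $\tau$.

Finally, put $\zeta=t|\bar N_t|_l/2$. By (23) and (24),
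$$\mathbb E_n[\zeta+\zeta^{-1}-2;\ t<\tau]\le C\sqrt t+\frac2{tn_*}+2\,\mathbb P_n(\tau\le t).$$
So $\mathbb P_n(|\zeta-1|>\delta)$ is negligible. Together with (25) and $\phi(m)\ge\|\hat m-y\|^2$, this proves the last assertion. ∎

Write $\bar Q_t(n,\cdot)$ for the law of $\bar N_t$.

**Lemma 4.** The quantity $\|Q_t(n,\cdot)-\bar Q_t(n,\cdot)\|_{TV}$ is negligible.

*Proof.* For $m\in U$, (21) and (19) give
$$V(m):=a(m,m)+\sum_{m'\ne m}\bar q(m,m')=\sum_{i,j}\frac{u_{ji}m_j}{m_i-1}+\nu_m(H_m)\ge-2B|m|^{1/2}.$$
Restricting $A_R$ to $U$ and deleting the $g_v$ can only decrease its exponential. After conjugation by $k_0$, the resulting matrix is $V$ plus the generator of $\bar N$ killed on leaving $U\cap\{|m|\le R\}$. Apply the Feynman–Kac formula, let $R\to\infty$, and use (18). We obtain
$$Q_t(n,m)\ge\mathbb E_n[Z;\ \bar N_t=m],\qquad Z=\mathbf 1_{\{t<\tau\}}\frac{\omega(\bar N_t)}{\omega(n)}\exp\Big(-2B\int_0^t|\bar N_s|^{1/2}ds\Big).$$
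The total variation distance is therefore at most $\mathbb E_n(1-Z)^+$.

Let $n\to y$ and then $t\downarrow0$. The indicator tends to $1$ in probability by Lemma 3. So does the ratio, by Lemma 3 and (20). By (22), the integral has expectation at most $C\sqrt t$ on $\{t<\tau\}$. Hence $\mathbb E_n(1-Z)^+$ is negligible. ∎

### 5.2 The coupling

**Lemma 5.** For $0<t\le1$,
$$\limsup_{n,n'\to y}\|\bar Q_t(n,\cdot)-\bar Q_t(n',\cdot)\|_{TV}\le C\sqrt t.$$

*Proof.* For $m,m'\in U$ put
$$K_l=\max(|m|_l,|m'|_l),\qquad O_l=\sum_{i\in I_l}\min(m_i,m_i'),\qquad\varepsilon(m,m')=\sum_l\Big(1-\frac{O_l}{K_l}\Big).$$
We define a Markov coupling of the rates (21) and bound the drift of $\varepsilon$.

*Deaths at locus $l$.* Suppose $K=|m|_l\ge K'=|m'|_l$; the other case is symmetric. Pair each of the $K'$ lineages of $m'$ with a distinct lineage of $m$, so that $O_l$ pairs have equal types. At rate $\binom K2$, remove a uniformly chosen lineage of $m$. If it has a partner, remove the partner with probability $(K'-1)/(K-1)$. Both marginal rates are then correct.

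After this event, $K_l$ equals $K-1$. The overlap $O_l$ can fall only if the chosen lineage was in an equal-type pair, and then it falls by at most one. So the new value of $O_l/K_l$ has mean at least
$$\frac{O_l-O_l/K}{K-1}=\frac{O_l}K.$$
Thus deaths contribute a nonpositive drift to $\varepsilon$.

*Mutations and branchings.* For each increment, let both chains jump together at the smaller of their two rates, and let one chain jump alone at the excess rate. None of these jumps decreases $K_l$. A joint jump preserves $K_l-O_l$, so it does not increase $\varepsilon$. A jump of one chain increases $\varepsilon$ by at most $C/m_*$.

To bound the excess rates, put $\varrho(r,r')=|r-r'|/\max(r,r')$ for $r,r'>0$. For $i\in I_l$ we have $|m_i-m_i'|\le K_l-O_l$ and $\max(m_i,m_i')\ge\eta K_l$. Hence
$$\varrho(m_i,m'_i)\le\varepsilon/\eta,\qquad\varrho(m_i-1,m'_i-1)\le2\varepsilon/\eta.$$
The $\varrho$-distance between two sums, products or quotients is at most the sum of the distances between the corresponding arguments. Taking square roots does not increase it.

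Each nonzero rate in (21) is built from the numbers $m_i$, $m_i-1$ and positive constants by a fixed number of these operations; note that $\nu_m(x^v)$ is a quotient of products of rising factorials. So the excess rates sum to at most $C\varepsilon\,(|m|+|m'|)^{3/2}$. The drift of $\varepsilon$ is therefore at most $\chi\varepsilon$, where
$$\chi(m,m')=C(|m|+|m'|)^{3/2}/m_*.$$

*Conclusion.* Fix $0<s<t$ and assume $n_*\ge1/s$. Start copies $\bar N,\bar N'$ at $n,n'$, and let $T$ be the first time either leaves $U$. Use the coupling above at times in $[s,T)$, and run the chains independently at all other times. Write $\varepsilon_r,\chi_r$ for the values at time $r$. On $\{s<T\}$, the process
$$\varepsilon_{r\wedge T}\exp\Big(-\int_s^{r\wedge T}\chi_\theta\,d\theta\Big),\qquad r\ge s,$$
is a nonnegative supermartingale.

By (22) and the Cauchy–Schwarz inequality, $\mathbb E[\chi_r;\,r<T]\le Cr^{-1/2}$ for $s\le r\le t$. Using this and (22) again, we get for every $R>0$
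$$\mathbb P\Big(t<T,\ \int_s^t\chi_r\,dr>1\Big)\le C\sqrt t,\qquad \mathbb P\big(t<T,\ |\bar N_t|+|\bar N_t'|>R\big)\le\frac C{Rt}.$$
If $m\ne m'$ and $|m|+|m'|\le R$, then $\varepsilon(m,m')\ge1/R$. Markov's inequality for the supermartingale now gives
$$\|\bar Q_t(n,\cdot)-\bar Q_t(n',\cdot)\|_{TV}\le\mathbb P(T\le t)+C\sqrt t+\frac C{Rt}+eR\,\mathbb E[\varepsilon_s;\,s<T].$$

Let $n,n'\to y$ and then $s\downarrow0$. By Lemma 3, both $s\bar N_s/2$ and $s\bar N'_s/2$ tend to $y$ in probability. The function $\varepsilon$ is bounded, is invariant under common scaling of its arguments, and tends to zero at $(y,y)$. So the last term vanishes in this limit. The first term is at most $C\sqrt t$ in the limit, again by Lemma 3. Finally let $R\to\infty$. ∎

### 5.3 End of the proof

The distance $\|Q_t(n,\cdot)-Q_t(n',\cdot)\|_{TV}$ is nonincreasing in $t$. By Lemmas 4 and 5, its $\limsup$ as $n,n'\to y$ tends to zero as $t\downarrow0$. So this $\limsup$ is zero for every $t>0$. By completeness of $\ell^1(\mathcal N)$, the limit $d_t(y,\cdot)$ exists and is a probability measure.

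Passing to the limit in $Q_{t+s}=Q_tQ_s$ gives the entrance property. Lemmas 3 and 4 give $tN_t/2\to y$ in probability.

For continuity, let $y_j\to y$ in $S^\circ$. Choose $n^{(j)}$ with $n^{(j)}\to y$ and $\|Q_t(n^{(j)},\cdot)-d_t(y_j,\cdot)\|_{TV}\le1/j$. Since $Q_t(n^{(j)},\cdot)\to d_t(y,\cdot)$, also $d_t(y_j,\cdot)\to d_t(y,\cdot)$. ∎

## 6. Proof of Theorem 3

Fix $y\in S^\circ$ and put $\Sigma_t(x)=\sum_md_t(y,m)F(x,m)$. The duality (2) reads
$$\frac{\int z^np_t(x,z)\,dz}{\int z^n\rho(z)\,dz}=\sum_mQ_t(n,m)F(x,m).$$
Let $n\to y$. By (20), Theorem 2 and Fatou's lemma,
$$p_t(x,y)/\rho(y)\ge\Sigma_t(x)\qquad(x\in S).$$
Both sides have integral $1$ against $\pi(dx)$. For the left side this is (11). For the right side it holds because $\int F(x,m)\pi(dx)=1$ and $d_t(y,\cdot)$ is a probability measure. So the two sides agree for $\pi$-almost every $x$.

Now apply $P_s$ to both sides. Since $P_s(x,\cdot)\ll\pi$, the results agree at every $x\in S$. By (11), the left side becomes $p_{t+s}(x,y)/\rho(y)$. By (2) and the entrance property, the right side becomes
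$$\sum_md_t(y,m)\sum_{m'}Q_s(m,m')F(x,m')=\Sigma_{t+s}(x).$$
As $s,t>0$ are arbitrary, (9) follows. Its terms are nonnegative and jointly continuous, and its sum is jointly continuous. Dini's theorem gives uniform convergence on $S\times K$.

Now consider Scheme P. Since $k(n-e_i)\ge k(n)\ge k(n+v)$, the dual coalesces at rate at least $\sum_i\binom{n_i}2$. It branches at rate at most $C|n|$, by bounded amounts. So for every $\theta>1$ its generator $\mathcal A$ satisfies
$$\mathcal A\,\theta^{|n|}\le\theta^{|n|}\big(C_\theta-c_\theta|n|^2\big).$$
The right side is bounded above, so all exponential moments of $|N_t|$ are locally bounded in time. This justifies Dynkin's formula for $\theta^{|n|}$.

The function $z(\log z)^2$ is convex on $[1,\infty)$. By Jensen's inequality, $w(t)=\log\mathbb E_n\theta^{|N_t|}$ satisfies $w'\le C_\theta-c'_\theta w^2$. Hence $w(t)\le C'_\theta(1+1/t)$, uniformly in $n$. By Fatou's lemma,
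$$\sum_md_t(y,m)\,\theta^{|m|}\le e^{C'_\theta(1+1/t)}.$$

As in [10], Jensen's inequality gives $k(m)\ge\alpha^{|m|}$, where $\alpha=\int\prod_ix_i\,\pi(dx)\in(0,1)$. Thus $F(x,m)\le\alpha^{-|m|}$, and the choice $\theta=\lambda/\alpha$ proves (10). Taking $R=0$ gives the bound on $p_t$. ∎
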